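\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title{Long time behavior for the dispersive Hunter-Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of large solutions to the dispersive Hunter-Saxton equation on the line. Despite the KdV dispersion, no energy ends up in solitons or in free radiation. For arbitrary bounded data of finite energy, solutions converge strongly in the energy norm to the self-similar kink wave of the nondispersive equation which has the same energy.

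We also bound the $\dot H^2$ norm uniformly in time. For localized data we find the optimal exponent in the rate of convergence, and we prove modified scattering inside the kink wave. The proofs rest on an approximate maximum principle, an exact normal form identity, and a pseudoconformal identity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the behavior as $t\to\infty$ of real-valued solutions to the dispersive Hunter-Saxton equation on the line,
\begin{equation}\label{HS}
\left\{\begin{aligned}
&u_t+uu_x+u_{xxx}=\frac12\D_x^{-1}(u_x^2)\\
&u(0)=u_0,
\end{aligned}\right.
\qquad\qquad \D_x^{-1}f(x)=\int_{-\infty}^x f(y)\,dy.
\end{equation}
Hunter and Zheng \cite{HZ2} proposed it as a regularization of the Hunter-Saxton equation
\begin{equation}\label{ndHS}
u_t+uu_x=\frac12\D_x^{-1}(u_x^2),
\end{equation}
which describes weakly nonlinear orientation waves in a nematic liquid crystal \cite{HS}. Smooth solutions of either equation conserve the energy
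\[
E=\int_\R u_x^2\,dx .
\]

The long time dynamics of \eqref{ndHS} is governed by the self-similar \emph{kink waves}
\[
U_E(t,x)=\begin{cases}0,& x\le 0,\\ 2x/t,& 0\le x\le Et^2/4,\\ Et/2,& x\ge Et^2/4.\end{cases}
\]
This was conjectured by Hunter and Saxton \cite{HS}, and studied by Hunter and Zheng \cite{HZ1} when $u_0'$ has compact support and bounded variation. Gao, Liu and Wong \cite{GLW} proved that every conservative solution with bounded data of finite energy converges to $U_E$, and found the optimal rates. Their proof relies on the explicit solution of \eqref{ndHS} by characteristics.

Much less is known about \eqref{HS}. Set
\[
X^s=L^\infty\cap\dot H^1\cap\dot H^{1+s},\qquad X=X^1 .
\]
Ai and Avadanei \cite{AA} proved global well-posedness in $X^s$ for $\frac12<s\le1$, with the growth bounds $\|u(t)\|_{L^\infty}=O(t)$ and, for data in $X$, $\|u(t)\|_{\dot H^2}^2=O(t)$. To our knowledge the asymptotic behavior of these solutions has not been described, even for small Schwartz data. Integrability is discussed in \cite{Fei}, but it plays no role here. The long time results of \cite{JXF,DL} concern a different equation, in which the dispersion comes from a multiple of $\D_x^{-1}u$.

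We describe the long time dynamics of \eqref{HS} with no restriction on the size of the data. To begin with, the $\dot H^2$ norm remains bounded.

\begin{theorem}\label{t:bound}
Let $u$ be the solution of \eqref{HS} with data $u_0\in X$. Then, with an absolute implicit constant,
\[
\sup_{t\ge0}\|u(t)\|_{\dot H^2}^2\lesssim \|u_0\|_{\dot H^2}^2+E\|u_0\|_{L^\infty}+E^{7/5}.
\]
\end{theorem}

The reason is that $w=u-\frac t2\D_x^{-1}(u_x^2)$, which is constant along the characteristics of \eqref{ndHS}, is a subsolution for $\D_t+u\D_x+\D_x^3$ when $u$ solves \eqref{HS}. Third order operators have no maximum principle. However, $w$ also obeys the Oleinik type bound $w_x\le \frac1{2t}$, and we show that these two facts together keep $w$ bounded from above.

\medskip

Our main result holds at the level of the energy. We call a solution \emph{smooth} if its data belong to $X^\infty=\{f\in L^\infty:\ f'\in H^\infty\}$. We call $u$ an \emph{energy solution} with data $u_0\in X^0=L^\infty\cap\dot H^1$ if there are smooth solutions $u^n$ such that $u^n(0)\to u_0$ in $X^0$, $u^n\to u$ locally uniformly, and $u^n_x\to u_x$ in $C([0,T],L^2)$ for every $T$. Energy solutions solve \eqref{HS} in the sense of distributions and conserve $E$. They include all the solutions constructed in \cite{AA}. Their uniqueness is neither needed nor discussed below.

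\begin{theorem}\label{t:kink}
For every $u_0\in X^0$ there is an energy solution of \eqref{HS}. Every energy solution satisfies
\[
\lim_{t\to\infty}\Big(\|u(t)-U_E(t)\|_{\dot H^1}+\frac1t\|u(t)-U_E(t)\|_{L^\infty}\Big)=0 .
\]
\end{theorem}

In particular, there are no solitary waves or breathers among these solutions. Heuristically, a wave packet of frequency $\xi$ starts out to the left with speed $3\xi^2$, but the source term keeps accelerating the medium to the right. The packet is eventually turned around and enters the expanding region, where it is stretched and gives its energy to the mean flow.

The difficulty in $X^0$ is that the conservation law at the $\dot H^2$ level is not available. As in Bourgain's method \cite{B}, we split the data into a smooth part and a small part, but we evolve both by the linear equation which is satisfied by $u_x$. For the smooth part we use a modified energy, in the spirit of \cite{HITW,AA}, whose time derivative can be computed exactly.

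\medskip

For finer information we use the Banach space $\Sigma$ of localized data, with norm
\[
\|u_0\|_\Sigma=\|u_0\|_{L^\infty}+\|\langle x\rangle^{1/2}u_0'\|_{L^2}+\|u_0''\|_{L^2}.
\]

\begin{theorem}\label{t:rate}
{\rm(a)} If $u_0\in\Sigma$, then for $t\ge1$, with constants depending only on an upper bound for $\|u_0\|_\Sigma$,
\begin{equation}\label{rate}
\|u(t)-U_E(t)\|_{L^\infty}\lesssim t^{1/2},\qquad \|u(t)-U_E(t)\|_{\dot H^1}\lesssim t^{-1/4}.
\end{equation}
{\rm(b)} The set of $u_0\in\Sigma$ for which one of these bounds holds with a smaller power of $t$, and with any constant, is meagre in $\Sigma$.
\end{theorem}

For \eqref{ndHS} and the same data, the errors are $O(1)$ and $O(t^{-1/2})$ respectively \cite{GLW}. Thus dispersion does not change the limit, but it does slow down the convergence. Our last result shows that this loss does not occur in the interior of the kink wave, where it identifies the next term in the expansion.

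\begin{theorem}\label{t:scat}
Let $u_0\in\Sigma$ and $E>0$. There is a profile $W\in H^1_{loc}(0,E)$ such that, for every compact interval $J\subset(0,E)$, the function
\[
r(t,\eta)=u\Big(t,\frac{t^2\eta}4\Big)-\frac{t\eta}2
\]
satisfies
\[
\lim_{t\to\infty}\|r(t)-W\|_{H^1(J)}=0,\qquad \|r(t)-W\|_{L^\infty(J)}=O(t^{-1/2}).
\]
Moreover, with $J_t=\frac{t^2}4J$,
\begin{equation}\label{spacetime}
\int_1^\infty \Big\|u_x-\frac2t\Big\|_{L^\infty(J_t)}+\|u_{xx}\|_{L^2(J_t)}^2\,dt<\infty .
\end{equation}
\end{theorem}

In other words, inside the kink wave we have
\[
u(t,x)=\frac{2x}t+W\Big(\frac{4x}{t^2}\Big)+O(t^{-1/2}).
\]
This is a form of modified scattering. The proof uses an analogue of the pseudoconformal identity for the nonlinear Schr\"odinger equation \cite{GV}.

\medskip

The plan of the article is the following. Section~\ref{s:prelim} collects the basic identities. Section~\ref{s:max} contains the maximum principle and the proof of Theorem~\ref{t:bound}. The modified energy is constructed in Section~\ref{s:nf}. In Section~\ref{s:kink} we prove Theorem~\ref{t:kink} and the bounds \eqref{rate}, whose optimality is the subject of Section~\ref{s:opt}. Finally, Theorem~\ref{t:scat} is proved in Section~\ref{s:scat}.

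\section{Preliminaries}\label{s:prelim}

We use the following form of the well-posedness theory.

\begin{theorem}[{\cite[Theorems 1.1--1.4 and Lemma 2.3]{AA}}]\label{t:AA}
Let $\frac12<s\le1$. For every $u_0\in X^s$, \eqref{HS} has a unique solution $u\in C([0,\infty),X^s)$, and the map $u_0\mapsto u$ is continuous from $X^s$ to $C([0,T],X^s)$ for every $T$. If $u_0\in X^\infty$, then $u_x\in L^\infty([0,T],H^n)$ for all $n$ and $T$.
\end{theorem}

Mollifications of the data belong to $X^\infty$, and converge in $X^s$ or in $\Sigma$ when the data belong to these spaces. The equation and the family of kink waves are invariant under the scaling
\begin{equation}\label{scaling}
u\mapsto\lambda^2u(\lambda^3t,\lambda x),\qquad E\mapsto\lambda^5E .
\end{equation}

Given a solution $u$, we write
\[
v=u_x,\qquad m=u_{xx},\qquad F=\D_x^{-1}(v^2),\qquad L=\D_t+u\D_x+\D_x^3,
\]
so that \eqref{HS} reads $Lu=F/2$. The Leibniz rule for $L$ is
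\begin{equation}\label{leibniz}
L(fg)=fLg+gLf+3(f_xg_x)_x .
\end{equation}
Integrals with no indicated domain are taken over $x\in\R$. We fix a smooth nonincreasing function $\Phi$ which equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. We also fix a standard mollifier $\psi_\ell=\ell^{-1}\psi(\cdot/\ell)$, supported in $[-\ell,\ell]$.

The function $v$ solves the linear equation
\begin{equation}\label{lin}
La+\frac12va=0 .
\end{equation}
This is not the linearization of \eqref{HS}. Its advantage is that it conserves the $L^2$ norm exactly. When $u$ is smooth, \eqref{lin} is well-posed in $H^\infty$ in both time directions by the usual energy method, and we only consider such solutions. They satisfy the following version of Kato's identity \cite{K}.

\begin{lemma}\label{l:kato}
Let $u$ be smooth, let $a,b$ solve \eqref{lin}, and let $\varphi(t,x)$ be a smooth function such that $\varphi,\varphi_t,\varphi_x,\varphi_{xx},\varphi_{xxx}$ are bounded locally in time. Then
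\begin{align}
\frac d{dt}\int\varphi ab&=\int (L\varphi)ab-3\varphi_xa_xb_x,\label{kato}\\
\frac d{dt}\int\varphi a_x^2&=\int (L\varphi)a_x^2-3\varphi_xa_{xx}^2-\varphi(2va_x^2+maa_x).\label{kato1}
\end{align}
If $u_0\in\Sigma$, $a=b=v$ and $\varphi\ge0$, then \eqref{kato} holds without the assumption that $\varphi$ itself is bounded.
\end{lemma}

\begin{proof}
By \eqref{leibniz},
\begin{equation}\label{density}
(ab)_t+(uab)_x+(ab)_{xxx}=3(a_xb_x)_x,
\end{equation}
which gives \eqref{kato}. The same computation gives \eqref{kato1}, because $La_x+\frac12va_x=-va_x-\frac12ma$. For the last claim, apply the time integrated form of \eqref{kato} to $\varphi\cdot(1-\Phi(-|x|/R))$ and let $R\to\infty$. Since $\varphi$ grows at most linearly, the derivatives of these weights are uniformly bounded and converge pointwise.
\end{proof}

Next, we introduce
\[
w=u-\frac t2F,\qquad Y=x-tu+\frac{t^2}4F,\qquad q=1-\frac t2v .
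\]
For \eqref{ndHS}, the functions $w$ and $Y$ are the initial velocity and the initial position of the characteristic through $(t,x)$; see \cite{GLW}. They obey the algebraic relations
\begin{equation}\label{algebra}
w_x=vq,\qquad Y_x=q^2,\qquad Y=x-tw-\frac{t^2}4F,\qquad u-\frac{2x}t=-w-\frac{2Y}t .
\end{equation}
For smooth solutions of \eqref{HS}, integrating \eqref{density} with $a=b=v$ gives the first of the identities
\begin{equation}\label{signs}
LF=3m^2,\qquad Lw=-\frac32tm^2,\qquad LY=\frac34t^2m^2,
\end{equation}
and the other two follow from it.

Lemma~\ref{l:kato} also gives $\frac d{dt}\int m^2=-3\int vm^2$ and $\frac d{dt}\int uv^2=\frac14E^2-3\int vm^2$. Hence
\begin{equation}\label{H}
H=\int m^2-wv^2=\int (m^2-uv^2)+\frac{tE^2}4
\end{equation}
is conserved, and by continuity this holds for all data in $X$. The last integral is the functional $E_2$ of \cite{AA}. With the present normalization of $\D_x^{-1}$, the correction $tE^2/4$ is needed.

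Since $u$ and $U_E$ have the same energy, we have for any energy solution
\begin{equation}\label{compare}
F(t,0)\le\|u-U_E\|_{\dot H^1}^2=2E-\frac4t\Big(u\Big(t,\frac{Et^2}4\Big)-u(t,0)\Big)\le\frac8t\|u-U_E\|_{L^\infty}.
\end{equation}

We close this section with a local version of the pointwise argument in \cite[Section 4]{AA}.

\begin{lemma}\label{l:transport}
Let $u$ be a smooth solution, let $\dot\xi=u(t,\xi)$, and set $I(t)=[\xi(t)-\ell,\xi(t)+\ell]$. Suppose that $z$ is a smooth function and that, for $t\in[0,T]$,
\[
\|Lz\|_{L^\infty(I(t))}\le A_0,\qquad \|v\|_{L^2(I(t))}\le A_1,\qquad \|z_x\|_{L^2(I(t))}\le A_2 .
\]
Then
\[
|z(T,\xi(T))-z(0,\xi(0))|\lesssim \ell^{1/2}A_2+T\big(A_0+A_1A_2+\ell^{-5/2}A_2\big).
\]
\end{lemma}

\begin{proof}
Let $\bar z=\psi_\ell*z$. At $x=\xi(t)$ we have $|z-\bar z|\lesssim\ell^{1/2}A_2$, and
\begin{equation}\label{mollified}
\bar z_t+u\bar z_x=\psi_\ell*Lz+\int\psi_\ell(x-y)\big(u(x)-u(y)\big)z_x(y)\,dy-\psi_\ell''*z_x .
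\end{equation}
By the Cauchy-Schwarz inequality, the three terms on the right are $O(A_0)$, $O(A_1A_2)$ and $O(\ell^{-5/2}A_2)$. It remains to integrate along $\xi$.
\end{proof}

\section{A maximum principle}\label{s:max}

The goal of this section is Theorem~\ref{t:bound}. Throughout, $u$ is a smooth solution with $E\le1$, and all constants are absolute.

\subsection{The estimate on a dyadic interval}

\begin{lemma}\label{l:max}
Let $\tau\in\R$, $\theta=t+\tau$ and $1\le\ell^3\le\Theta$. Suppose that for $t\in[t_1,t_2]$,
\begin{equation}\label{concentration}
\Theta\le|\theta|\le2\Theta,\qquad \sup_x\int_x^{x+\ell}v^2\,dy\le\ell^{-5}.
\end{equation}
Then $z=\sgn(\theta)\big(u-\frac\theta2F\big)$ satisfies
\[
\sup_xz(t_2,x)\le\sup_xz(t_1,x)+C\ell^{-2}\log(2\Theta).
\]
\end{lemma}

\begin{proof}
By \eqref{signs}, $Lz=-\frac32|\theta|m^2\le0$. Also $z_x=\pm v-\frac{|\theta|}2v^2$, so that
\begin{equation}\label{oleinik}
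z_x\le\frac1{2\Theta},\qquad |z_x|\le\frac1\Theta-z_x,\qquad |z_x|\le\frac1\Theta+2\Theta v^2 .
\end{equation}
We mollify with the probability density $\phi(y)=(\pi\ell)^{-1}\sech(y/\ell)$, which has the property $|\phi''|\le\ell^{-2}\phi$. Set
\[
\bar z=\phi*z,\qquad k=4\log(2\Theta),\qquad c=(k+2)\ell^{-2}.
\]
By \eqref{concentration}, $|u(x)-u(y)|\le\ell^{-2}(1+|x-y|/\ell)$. Hence \eqref{mollified}, with $\phi$ in place of $\psi_\ell$, gives
\[
\bar z_t+u\bar z_x\le\ell^{-2}\int\phi(x-y)\Big(2+\frac{|x-y|}\ell\Big)|z_x(y)|\,dy .
\]
By the second bound in \eqref{oleinik}, the region $|x-y|\le k\ell$ contributes at most
\[
c\,\phi*|z_x|\le c\,(\Theta^{-1}-\bar z_x).
\]
On $|y|>k\ell$, the function $\phi(y)(2+|y|/\ell)$ has $L^1$ and $L^\infty$ norms $O(e^{-k/2})=O(\Theta^{-2})$. By the third bound in \eqref{oleinik}, the remaining region therefore contributes $O(\ell^{-2}\Theta^{-1})$. We arrive at the first order inequality
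\[
\bar z_t+(u+c)\bar z_x\le Cc\,\Theta^{-1}.
\]
Integrating along the flow of $u+c$, and using $t_2-t_1\le\Theta$, we get
\[
\sup\bar z(t_2)\le\sup\bar z(t_1)+Cc\le\sup z(t_1)+Cc .
\]

To recover $z$ from $\bar z$, fix $x_0$. The first bound in \eqref{oleinik} for $y<x_0$, and the third for $y>x_0$, show that
\[
z(y)\ge z(x_0)-\frac{|y-x_0|}\Theta-2\Theta\,\mathbf 1_{\{y>x_0\}} .
\]
Consequently
\[
\bar z(x_0-k\ell)\ge z(x_0)-\frac{Ck\ell}\Theta-C\Theta e^{-k}\ge z(x_0)-Cc,
\]
where we used $\Theta^{-1}\le\ell/\Theta\le\ell^{-2}$. Thus $\sup z(t_2)\le\sup\bar z(t_2)+Cc$, and the lemma follows.
\end{proof}

\subsection{Pointwise bounds}

The choice $\ell=1$ is always admissible, and leads to bounds which involve only the $X^0$ norm of the data.

\begin{proposition}\label{p:pointwise}
Let $\Lambda(t)=\|u_0\|_{L^\infty}+C\log^2(2+t)$, with $C$ large enough, so that in particular $\Lambda\ge1$. Then
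\begin{equation}\label{pointwise}
-\Lambda(t)\le u(t,x)\le\frac t2F(t,x)+\Lambda(t).
\end{equation}
\end{proposition}

\begin{proof}
Fix $T$, and take either $\theta=t+1$ or $\theta=t-T-1$. In both cases $z(0)\le\|u_0\|_{L^\infty}$, and $[0,T]$ is a union of $O(\log(2+T))$ intervals on which Lemma~\ref{l:max} applies with $\ell=1$. At time $T$ we have $z=w-F/2$ in the first case and $z=-u-F/2$ in the second. Since $F\le1$, both bounds follow.
\end{proof}

\subsection{The uniform $\dot H^2$ bound}

We remove the logarithms by showing that the energy spreads out, which permits a larger $\ell$.

\begin{proposition}\label{p:uniform}
Let $B=1+\|u_0\|_{L^\infty}+\|u_0''\|_{L^2}^2$. Then for all $t\ge0$ we have $w\le CB$ and
\begin{equation}\label{uniform}
\int m^2+|w|v^2\lesssim B .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{H},
\begin{equation}\label{coercive}
\int m^2+|w|v^2=H+2\int w_+v^2\le B+2\sup w_+ .
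\end{equation}
It therefore suffices to bound $w$ from above. We already know that $w\le\Lambda(t)$.

Let $I$ be an interval of length $\ell$, and let $e=\int_Iv^2\,dx$. For $x,y\in I$,
\[
\frac t2|F(x)-F(y)|\le|w(x)|+|w(y)|+\ell^{1/2}.
\]
We multiply by $v^2(x)v^2(y)$ and integrate over $I\times I$. The left side gives $te^3/6$, so \eqref{coercive} yields
\[
te^2\lesssim\int|w|v^2+\ell^{1/2}\lesssim B+\log^2(2+t)+\ell^{1/2}.
\]
Now let $t\in[\Theta,2\Theta]$ and $\ell=\Theta^{1/20}$. If $\Theta\ge\Theta_0:=CB^2$, with $C$ large, we obtain $e\le\Theta^{-1/4}=\ell^{-5}$. Hence Lemma~\ref{l:max} applies with $\tau=0$ and this $\ell$. Summing over $\Theta=2^j\Theta_0$, we conclude that for all times
\[
w\le\Lambda(\Theta_0)+C\sum_{j\ge0}(2^j\Theta_0)^{-1/10}\log(2^{j+1}\Theta_0)\lesssim B .\qedhere
\]
\end{proof}

For smooth solutions with $E=1$, \eqref{uniform} contains Theorem~\ref{t:bound}. The general case follows from the scaling \eqref{scaling} and Theorem~\ref{t:AA}. In the same way, for all $u_0\in X$,
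\begin{equation}\label{Xbound}
\sup_{t\ge0}\Big(\|v\|_{L^\infty}+\int m^2+|w|v^2\Big)\le C(\|u_0\|_X).
\end{equation}

\section{A normal form analysis}\label{s:nf}

Here we find a substitute for \eqref{uniform} which is stable under small perturbations of the data in $X^0$.

Let $u$ be a smooth solution and $f\in X^\infty$. Let $a$ solve \eqref{lin} with $a(0)=f'$, and set
\begin{equation}\label{primitive}
\alpha(t)=f+\int_0^t\Big(\frac12\D_x^{-1}(va)-ua-a_{xx}\Big)\,ds .
\end{equation}
Then $\alpha$ is bounded locally in time, $\alpha_x=a$, and $L\alpha=\frac12\D_x^{-1}(va)$. We define the modified energy
\[
\tilde E(t)=\int a_x^2-\frac23ua^2-\frac13\alpha va .
\]
The first two terms form the quadratic form of $-\D_x^2-\frac23u$. This is the Schr\"odinger operator which accompanies the generator $\D_x^3+u\D_x+\frac12u_x$ of \eqref{lin} in the Lax pair for KdV \cite{L}. The third term removes the remaining cubic error.

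\begin{lemma}\label{l:nf}
We have
\[
\frac d{dt}\tilde E=-\frac13\int Fa^2-\frac1{12}\Big(\int va\Big)^2 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l:kato}, with the weights $1$, $u$ and $\alpha$, gives
\begin{align*}
\frac d{dt}\int a_x^2&=-2\int va_x^2-\int maa_x,\\
\frac d{dt}\int ua^2&=\frac12\int Fa^2-3\int va_x^2,\\
\frac d{dt}\int\alpha va&=\frac14\Big(\int va\Big)^2-3\int maa_x .
\end{align*}
The cubic terms cancel in the combination which defines $\tilde E$.
\end{proof}

\begin{proposition}\label{p:split}
Suppose that $E\le1$ and $\|u_0-f\|_{X^0}\le\eps\le1$. Then for all $t\ge0$,
\[
\|v-a\|_{L^2}\le\eps,\qquad \int a_x^2+|w|v^2\lesssim\|f''\|_{L^2}^2+\Lambda(t)+\eps t .
\]
\end{proposition}

\begin{proof}
The first bound holds because $v-a$ solves \eqref{lin}. Next, $L(u-\alpha)=\frac12\D_x^{-1}(v(v-a))$ is bounded by $\eps$, so Lemma~\ref{l:transport} with $\ell=1$ gives $\|u-\alpha\|_{L^\infty}\lesssim\eps(1+t)$. By \eqref{pointwise}, $\|u\|_{L^\infty}\le\Lambda(t)+t/2$. Replacing $a$ by $v$ and $\alpha$ by $u$ in the cubic terms of $\tilde E$, we find
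\[
\tilde E(t)=\int (a_x^2-uv^2)+O(\Lambda(t)+\eps t).
\]
On the other hand, $\tilde E(0)\le\|f''\|_{L^2}^2+C\Lambda(0)$, and Lemma~\ref{l:nf} shows that $\frac d{dt}\tilde E=-\frac14E^2+O(\eps)$. Therefore
\[
\int a_x^2-wv^2=\int (a_x^2-uv^2)+\frac{tE^2}4\le\|f''\|_{L^2}^2+C(\Lambda(t)+\eps t).
\]
We conclude by using $|w|\le2\Lambda(t)-w$.
\end{proof}

\section{Convergence to the kink wave}\label{s:kink}

Theorem~\ref{t:kink} and Theorem~\ref{t:rate}(a) both follow from a single estimate for smooth solutions.

\subsection{A quantitative estimate}

\begin{proposition}\label{p:kink}
Let $u$ be a smooth solution with $E\le1$, and let $a$ solve \eqref{lin}. Let $T\ge1$, $0<\delta\le1$ and $R=\delta T^2$. Suppose that
\begin{equation}\label{hyp}
\Lambda(T)\le\delta T,\quad \int_{|x|>R}(u_0')^2\,dx\le\delta,\quad \|v-a\|_{L^2}\le\delta,\quad \sup_{0\le t\le T}\int a_x^2+|w|v^2\le\delta^2T .
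\end{equation}
Then $\|u(T)-U_E(T)\|_{L^\infty}\lesssim\delta T$, with an absolute constant.
\end{proposition}

\begin{proof}
Note that $\delta\ge1/T$ and $R\ge T$, since $\Lambda\ge1$.

\medskip
\emph{The energy in the tails.} We use moving weights, as in \cite{MM}. Let
\[
\varphi_-=\Phi\Big(\frac{x+\delta Tt}R\Big),\qquad \varphi_+=\Phi\Big(\frac{Et^2/4+\delta Tt-x}R\Big).
\]
By \eqref{pointwise}, $-\delta T\le u\le Et/2+\delta T$ for $t\le T$, so that $(\D_t+u\D_x)\varphi_\pm\le0$. Thus \eqref{kato} gives
\[
\frac d{dt}\int\varphi_\pm a^2\le C(R^{-3}+R^{-1}\delta^2T)\le \frac{C\delta} T .
\]
At time $0$ both weights are supported in $|x|\ge R$, and at all times $\|v^2-a^2\|_{L^1}\le3\delta$. We conclude that
\begin{equation}\label{tails}
F(T,-3R)\lesssim\delta,\qquad E-F\Big(t,\frac{Et^2}4+\delta Tt+2R\Big)\lesssim\delta\quad\text{for }0\le t\le T .
\end{equation}

\medskip
\emph{The exterior regions.} Set $x_-=-3R$ and $x_+=ET^2/4+4R$. By \eqref{pointwise} and \eqref{tails}, $|u(T,x)|\lesssim\delta T$ for $x\le x_-$.

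For $x\ge x_+$, let $\dot\xi=u(t,\xi)$ with $\xi(T)=x$. The upper bound for $u$ shows that $\xi(t)\ge Et^2/4+\delta Tt+3R$ on $[0,T]$. We apply Lemma~\ref{l:transport} with $\ell=R$ to $z=u-Et/2$, for which $Lz=(F-E)/2$. By \eqref{tails} we may take $A_0\lesssim\delta$ and $A_1,A_2\lesssim\delta^{1/2}$. Hence
\[
\Big|u(T,x)-\frac{ET}2\Big|\lesssim\|u_0\|_{L^\infty}+(R\delta)^{1/2}+\delta T\lesssim\delta T .
\]

\medskip
\emph{The interior region.} We work at time $T$. The previous bounds and \eqref{algebra} give $|w(x_\pm)|\lesssim\delta T$ and $|Y(x_\pm)|\lesssim R$. Since $Y_x=q^2\ge0$, it follows that
\[
\sup_{[x_-,x_+]}|Y|+\int_{x_-}^{x_+}q^2\,dx\lesssim R .
\]
Using $w_x=vq$, we obtain for $x\in[x_-,x_+]$
\[
|w(x)|^{3/2}\le|w(x_-)|^{3/2}+\frac32\Big(\int|w|v^2\Big)^{1/2}\Big(\int_{x_-}^{x_+}q^2\,dx\Big)^{1/2}\lesssim(\delta T)^{3/2}.
\]
Thus $u-2x/T=-w-2Y/T=O(\delta T)$ on $[x_-,x_+]$. On this interval we also have $U_E-2x/T=O(R/T)=O(\delta T)$, which completes the proof.
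\end{proof}

\subsection{Finite energy data}

We now prove Theorem~\ref{t:kink}. By scaling we may assume that $E<1$.

For existence, let $u^n$ be smooth solutions, with energy at most $1$, whose data converge to $u_0$ in $X^0$. Fix $T$ and $\eps\in(0,1)$, and choose $f\in X^\infty$ with $\|u_0-f\|_{X^0}<\eps$. For large $n$, Proposition~\ref{p:split} provides functions $a^n$ which are bounded in $L^\infty([0,T],H^1)$ and satisfy $\|v^n-a^n\|_{L^2}\le\eps$. By \eqref{pointwise} the $u^n$ are uniformly bounded on $[0,T]\times\R$, so \eqref{kato} with $\varphi=\Phi(\pm x/R)$ gives
\[
\int_{|x|>2R}(a^n)^2\,dx\le\int_{|x|>R}(f')^2\,dx+\frac CR,\qquad R\ge1,
\]
uniformly in $n$ and $t\le T$. Hence the functions $a^n(t)$ form a precompact subset of $L^2$. As $\eps$ is arbitrary, so do the functions $v^n(t)$. Moreover, $v^n_t$ is bounded in $H^{-3}$ and $u^n_t$ is bounded in $H^{-2}_{loc}$. By the Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence converges to an energy solution.

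Next, let $u$ be any energy solution, with approximating sequence $u^n$. Fix $\delta\in(0,1)$, let $\eps=c\delta^2$ with $c$ a small absolute constant, and choose $f$ as above. By Proposition~\ref{p:split}, for each sufficiently large $T$ the hypotheses \eqref{hyp} hold for $u^n$ and $a^n$ when $n$ is large. Applying Proposition~\ref{p:kink} and letting $n\to\infty$, we get
\[
\limsup_{T\to\infty}\frac1T\|u(T)-U_E(T)\|_{L^\infty}\lesssim\delta .
\]
Since $\delta$ is arbitrary, this and \eqref{compare} prove the theorem.

\subsection{Localized data}

For Theorem~\ref{t:rate}(a), by scaling and approximation we may assume that $u$ is smooth and $E\le1$. Take $a=v$ and $\delta=C_*T^{-1/2}$, with $C_*$ large depending on $\|u_0\|_\Sigma$. Then \eqref{hyp} holds by \eqref{uniform} and the bound $\int_{|x|>R}(u_0')^2\,dx\le R^{-1}\|u_0\|_\Sigma^2$. This gives the first estimate in \eqref{rate} for $T\ge C_*^2$, while for smaller $T$ it follows from \eqref{pointwise}. The second estimate follows from \eqref{compare}.

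\section{Optimality of the rate}\label{s:opt}

We turn to Theorem~\ref{t:rate}(b). First we show that a better rate would force the $\dot H^2$ norm on the far left to decay like a power of $t$. This is done with a localized version of $\tilde E$, run backward in time.

\begin{lemma}\label{l:inverse}
Let $u_0\in\Sigma$, and suppose that $F(t,0)\lesssim t^{-\gamma}$ for $t\ge1$, where $\gamma>\frac12$. Then
\[
\int_{x<-2t^{3/2}}m^2\,dx\lesssim t^{\frac12-\gamma},\qquad t\ge1 .
\]
\end{lemma}

\begin{proof}
Fix $T>1$; no implicit constant will depend on $T$. It suffices to find a function $a$ such that, for $1\le t\le T$,
\begin{equation}\label{goal}
\|v-a\|_{L^2}^2\lesssim T^{-\gamma},\qquad \int_{x<-2t^{3/2}}a_x^2\,dx\lesssim t^{\frac12-\gamma}.
\end{equation}
Indeed, we can then let $T\to\infty$ and use weak lower semicontinuity. By Theorem~\ref{t:AA}, we may replace $u$ by a smooth solution with nearby data in $\Sigma$, whose derivative is within $T^{-\gamma/2}$ of $v$ in $C([0,T],L^2)$. The hypothesis is preserved on $[1,T]$.

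Let $a$ solve \eqref{lin} with $a(T,x)=(1-\Phi(x-1))v(T,x)$. Then $\|v-a\|_{L^2}^2\le F(T,0)$, which is the first bound in \eqref{goal}. For $1\le t\le T$ we have
\begin{equation}\label{left}
\int_{x<0}a^2+v^2\,dx\lesssim t^{-\gamma},\qquad \sup_{x\le0}|u|\lesssim t^{1/2},\qquad \int_{x<0}|x|v^2\,dx\lesssim t .
\end{equation}
The second bound is contained in \eqref{rate}. The third follows from the first two, \eqref{Xbound} and \eqref{kato}, with a weight which equals $|x|$ for $x\le-1$ and vanishes for $x\ge0$.

Set
\[
\Omega_t=[-2t^{3/2},-t^{3/2}],\qquad S(t)=\int_{\Omega_t}a_x^2\,dx .
\]
On an interval $[t_1,2t_1]\cap[1,T]$ with $t_1\ge1$, we use \eqref{kato} with $\varphi=\Phi_1(x/t_1^{3/2})$. Here $\Phi_1$ is smooth, nonincreasing, constant near $-\infty$, zero on $[0,\infty)$, and $\Phi_1'\le-1$ on $[-6,-1]$. Since $|L\varphi|\lesssim1/t_1$, \eqref{left} shows that the integral of $S$ over this interval is $O(t_1^{3/2-\gamma})$. Summing dyadically,
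\begin{equation}\label{smoothing}
\int_t^T\frac{S(s)}s\,ds\lesssim t^{\frac12-\gamma}.
\end{equation}

Now let $\chi=\Phi(x/t^{3/2})$, so that $\chi_x\le0$ and
\[
|\chi_x|\lesssim t^{-3/2}\mathbf 1_{\Omega_t},\qquad |L\chi|+|u\chi_x|\lesssim t^{-1}\mathbf 1_{\Omega_t}.
\]
We define
\[
\beta=-\int_x^\infty\chi a\,dy,\qquad \tilde E_\chi=\int\chi a_x^2-\frac23\chi ua^2-\frac13\beta va .
\]
The weight $\beta$ is bounded, because $a$ has a bounded primitive by \eqref{primitive}, started at time $T$. As in Lemma~\ref{l:nf}, the terms $\chi va_x^2$ and $\chi maa_x$ cancel, and we are left with
\[
\frac d{dt}\tilde E_\chi=\int(L\chi+2u\chi_x)a_x^2-3\chi_xa_{xx}^2-\frac23L(\chi u)a^2-\frac13(L\beta)va .
\]
By \eqref{leibniz} and \eqref{left},
\begin{align*}
L(\chi u)&=3(\chi_xv)_x+uL\chi+\frac12\chi F=3(\chi_xv)_x+O(t^{-1/2})\mathbf 1_{\{x<0\}},\\
L\beta&=3\chi_xa_x-\int_x^\infty\Big(aL\chi+\frac12\chi va\Big)\,dy=3\chi_xa_x+O(t^{-1/2})\mathbf 1_{\{x<0\}} .
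\end{align*}
The two explicit terms on the right contribute multiples of $\int\chi_xvaa_x$. By \eqref{Xbound} and \eqref{left}, this integral is $O(t^{-3/2-\gamma/2}S^{1/2})$. Since $-3\chi_xa_{xx}^2\ge0$, we obtain
\[
\frac d{dt}\tilde E_\chi\ge-C\big(t^{-1}S(t)+t^{-\frac12-\gamma}\big).
\]
At time $T$ we have $a=0$ on the support of $\chi$, so $\tilde E_\chi(T)=0$. Hence \eqref{smoothing} gives $\tilde E_\chi(t)\le Ct^{1/2-\gamma}$. Finally, $|\beta|\lesssim|x|^{1/2}t^{-\gamma/2}\mathbf 1_{\{x<0\}}$, so by \eqref{left} both cubic terms in $\tilde E_\chi$ are $O(t^{1/2-\gamma})$. This proves the second bound in \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}(b)]
For integers $k\ge1$, let $\mathcal B_k$ be the set of $u_0\in\Sigma$ for which
\[
\int_{x<-2t^{3/2}}m^2\,dx\le kt^{-1/k}\qquad\text{for all }t\ge1 .
\]
By \eqref{compare} and Lemma~\ref{l:inverse}, all data with an improved rate belong to $\bigcup_k\mathcal B_k$. Each $\mathcal B_k$ is closed by Theorem~\ref{t:AA}, so it remains to show that it has empty interior.

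Suppose that $u_0$ is an interior point. Take a small nonzero $\rho\in C_c^\infty(\R)$, and set
\[
u_0^N=u_0+N^{-2}\rho(x)\cos(Nx),\qquad d=\|\rho\|_{L^2}/\sqrt2 .
\]
Then $\|u_0^N-u_0\|_\Sigma\to d$, so $u_0^N\in\mathcal B_k$ for large $N$. Also $u_0^N\to u_0$ in $X^{3/4}$, so $u^N\to u$ in $C([0,T],X^0)$ for every $T$. The quantity \eqref{H} for $u^N$ converges to $H+d^2$, and therefore
\begin{equation}\label{defect}
\int(m^N)^2\to\int m^2+d^2\qquad\text{uniformly on }[0,T].
\end{equation}

Let $\varphi(x)$ be smooth and convex, with $\varphi=0$ near $-\infty$ and $\varphi'=1$ for $x\ge-2T^{3/2}$. By \eqref{kato},
\[
3\int_0^T\!\!\int\varphi'm^2=\int\varphi v(0)^2-\int\varphi v(T)^2+\int_0^T\!\!\int(u\varphi'+\varphi''')v^2 .
\]
This holds for all data in $\Sigma$: one first passes to the limit from smooth solutions with a truncated weight, and then removes the truncation as in Lemma~\ref{l:kato}. We apply it to both $u^N$ and $u$. The first and last terms on the right converge as $N\to\infty$, and Fatou's lemma applies to the middle one. Thus
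\[
\limsup_{N\to\infty}\int_0^T\!\!\int\varphi'(m^N)^2\le\int_0^T\!\!\int\varphi'm^2\le\int_0^T\!\!\int m^2 .
\]
Combining this with \eqref{defect}, we find
\[
Td^2\le\liminf_{N\to\infty}\int_0^T\!\!\int(1-\varphi')(m^N)^2\le C+\int_1^Tkt^{-1/k}\,dt .
\]
Here we used Theorem~\ref{t:bound} for $t\le1$ and $u_0^N\in\mathcal B_k$ for $t\ge1$, so $C$ is independent of $T$. For large $T$ this is a contradiction.
\end{proof}

\section{Modified scattering}\label{s:scat}

This section contains the proof of Theorem~\ref{t:scat}. Constants may depend on $u_0\in\Sigma$ and on the compact interval $J\subset(0,E)$. We consider times $t\ge t_0$, where $t_0$ is large with the same dependence.

\subsection{The pseudoconformal estimate}

Smooth solutions with data in $\Sigma$ satisfy
\[
\frac d{dt}\int tm^2+Yv^2=-2\int m^2 .
\]
This functional is not positive, because $Y$ is negative on the left. We prove and use a version of the identity in which that region is cut off.

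\begin{lemma}\label{l:conformal}
We have
\[
\sup_{t\ge t_0}\|Y\|_{L^\infty(J_t)}+\int_{t_0}^\infty\!\!\int_{J_t}m^2+\frac1tm_x^2\,dx\,dt\lesssim1 .
\]
\end{lemma}

\begin{proof}
The bounds below are uniform over fine mollifications of $u_0$, so we may assume that $u$ is smooth. By \eqref{rate}, $|u-2x/t|\le C_0t^{1/2}$ for $0\le x\le Et^2/4$. In this region the function
\[
\zeta=\frac{4x}{t^2}+\frac{8C_0}{t^{1/2}}
\]
satisfies $(\D_t+u\D_x)\zeta\le0$. Consider a cutoff $\chi=\chi_0(\zeta)$, where $\chi_0$ increases from $0$ to $1$ and $\chi_0'\in C_c^\infty(0,E)$. For large $t$, the derivatives of $\chi$ are supported in the above region, where $|Y|\lesssim t^2$, and
\begin{equation}\label{Lchi}
L\chi\le\chi_{xxx}\le Ct^{-6}\mathbf 1_{[0,Et^2/4]}.
\end{equation}

We start with a lower bound for $Y$. Integrating by parts and using \eqref{algebra}, \eqref{signs} and \eqref{Lchi},
\[
\frac d{dt}\int Y\chi_x=\int(LY)\chi_x-(L\chi)q^2\ge-Ct^{-4}.
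\]
Hence $\int Y\chi_x\ge-C_1$ for all large $t$. Since $Y$ is nondecreasing in $x$ and $\chi_x$ is a probability density, $\tilde Y:=Y+C_1$ is nonnegative to the right of $\supp\chi_x$.

We use this with a first cutoff whose transition lies to the left of $J$. From now on $\chi$ denotes a second cutoff, whose transition lies to the right of the first one, and for which $\chi_0'>0$ near $J$. Thus $\tilde Y\ge0$ on $\supp\chi$. By Lemma~\ref{l:kato}, \eqref{leibniz} and \eqref{signs},
\begin{align*}
\frac d{dt}\int t\chi m^2&=\int\chi(1-3tv)m^2+t(L\chi)m^2-3t\chi_xm_x^2,\\
\frac d{dt}\int\chi\tilde Yv^2&=\int\chi\Big(\frac34t^2v^2-3q^2\Big)m^2+(L\chi)\tilde Yv^2-3\chi_x\tilde Ym^2+3(\chi_xq^2)_xv^2 .
\end{align*}
We have $\frac34t^2v^2-3q^2=3tv-3$. The terms containing $L\chi$ are at most $Ct^{-4}$, by \eqref{Lchi} and \eqref{Xbound}. Two integrations by parts give
\[
3\int(\chi_xq^2)_xv^2=6\int\chi_{xx}\Big(\frac{v^2}2-\frac{tv^3}3+\frac{t^2v^4}{16}\Big)=O(t^{-2}).
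\]
Adding the two identities, we obtain
\[
\frac d{dt}\int\chi(tm^2+\tilde Yv^2)+2\int\chi m^2+3t\int\chi_xm_x^2\le Ct^{-2}.
\]
The functional on the left is nonnegative. At time $t_0$ it is bounded, by \eqref{Xbound} and by \eqref{kato} with $\varphi=\langle x\rangle$. Since $\chi\gtrsim1$ and $\chi_x\gtrsim t^{-2}$ on $J_t$, integration in time gives the bounds for $m$ and $m_x$. Lastly, for $x\in J_t$ the monotonicity of $\chi$ and $Y$ gives
\[
\chi(x)\tilde Y(x)\int_x^\infty v^2\,dy\le\int\chi\tilde Yv^2\lesssim1,
\]
while $\int_x^\infty v^2\,dy\gtrsim1$ by \eqref{rate}. This bounds $Y$ from above on $J_t$.
\end{proof}

\subsection{The asymptotic profile}

We pass to the variable $\eta=4x/t^2$ and set $p=r_\eta$. Then
\[
r=-w-\frac{2Y}t,\qquad v=\frac2t+\frac{4p}{t^2},\qquad F=\eta+\frac{4r}t+\frac{4Y}{t^2},\qquad p=-\frac t2q .
\]
Substituting these into $r_t=\frac12(F-\eta)-rv-u_{xxx}$, we find
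\begin{equation}\label{req}
r_t+\frac4{t^2}\Big(rr_\eta-\frac12Y\Big)+\frac{64}{t^6}r_{\eta\eta\eta}=0,\qquad Y_\eta=r_\eta^2 .
\end{equation}
In the time variable $-4/t$ this is again the Hunter-Saxton equation, with a dispersion coefficient which vanishes at the final time. Differentiating,
\begin{equation}\label{peq}
p_t+\frac4{t^2}\Big(rp_\eta+\frac12p^2\Big)+\frac{64}{t^6}p_{\eta\eta\eta}=0 .
\end{equation}

By \eqref{rate}, $\int_{J_t}v^2\,dx\gtrsim1$, so by \eqref{Xbound} there is a point in $J_t$ where $|w|\lesssim1$. Together with Lemma~\ref{l:conformal} and $Y_\eta=r_\eta^2$, this shows that
\begin{equation}\label{rbound}
\|r(t)\|_{H^1(J)}\lesssim1 .
\end{equation}
As $J$ is arbitrary, we may use these bounds on a slightly larger interval. For small $h$, \eqref{req} then gives on $J$
\[
|r-\psi_h*r|\lesssim h^{1/2},\qquad |\D_t(\psi_h*r)|\lesssim t^{-2}h^{-1/2}+t^{-6}h^{-5/2}.
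\]
Taking $h=1/T$, we get $\|r(t)-r(T)\|_{L^\infty(J)}\lesssim T^{-1/2}$ for all $t\ge T$. Thus $r(t)$ has a locally uniform limit $W$, and
\begin{equation}\label{rlimit}
\|r(t)-W\|_{L^\infty(J)}\lesssim t^{-1/2}.
\end{equation}
By \eqref{rbound}, $W\in H^1_{loc}(0,E)$ and $p(t)\rightharpoonup W'$ weakly in $L^2(J)$.

\subsection{A dispersive estimate}

To upgrade this to strong convergence, we must rule out wave breaking for \eqref{req} at $t=\infty$. The remaining dispersion suffices for this. We use the Strichartz estimates of Kenig, Ponce and Vega \cite{KPV},
\[
\|e^{-\sigma\D_y^3}g_0\|_{L^6_\sigma L^\infty_y}+\||D|^{1/4}e^{-\sigma\D_y^3}g_0\|_{L^4_\sigma L^\infty_y}\lesssim\|g_0\|_{L^2}.
\]
Suppose that $(\D_\sigma+c(\sigma)\D_y+\D_y^3)g=G$ on a time interval of length $\tau$. After removing the drift by a translation, Duhamel's formula gives on this interval
\begin{equation}\label{strichartz}
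\|g\|_{L^6L^\infty}+\||D|^{1/4}g\|_{L^4L^\infty}\lesssim\tau^{-1/2}\|g\|_{L^2L^2}+\tau^{1/2}\|G\|_{L^2L^2}.
\end{equation}

\begin{lemma}\label{l:dispersive}
For large $T$,
\[
\int_T^{2T}t^{-2}\|p\|_{L^\infty(J)}\,dt\lesssim T^{-1/32}.
\]
\end{lemma}

\begin{proof}
Let $J'\subset(0,E)$ be a compact interval which contains $J$ in its interior. For $t\in[T,2T]$, set
\[
y=T^2\eta,\qquad \sigma=\int_T^t\frac{64T^6}{s^6}\,ds,\qquad Q=\frac pT .
\]
Then $\sigma$ ranges over an interval $I$ of length comparable to $T$, and \eqref{peq} becomes
\[
Q_\sigma+Q_{yyy}+\kappa\Big(rQ_y+\frac1{2T}Q^2\Big)=0,\qquad r_y=\frac QT,\qquad \kappa=\frac{t^4}{16T^4}\le1 .
\]
We write $\|G\|_*=T^{-1/2}\|G\|_{L^2(I\times\R)}$, with $Q$ and its derivatives restricted to $T^2J'$. We have $|Q_y|\sim T|m|$ and $|Q_{yy}|\sim T|m_x|$, so \eqref{rbound} and Lemma~\ref{l:conformal} give
\begin{equation}\label{Qbounds}
\|Q\|_{L^\infty L^2}\lesssim1,\qquad \|Q_y\|_*\lesssim T^{1/2},\qquad \|Q_{yy}\|_*\lesssim T,\qquad \|Q^2\|_*\lesssim T^{1/4}.
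\end{equation}
The last bound follows from the first two by the Gagliardo-Nirenberg inequality.

Let $\omega_j(y)=\omega(y/T-j)$, where $\omega\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. We only consider the integers $j$ for which $[jT,(j+1)T]$ meets $T^2J$. The supports of these $\omega_j$ lie in $T^2J'$ and have bounded overlap. With $r_j=W(j/T)$, \eqref{rlimit} and $W\in H^1(J')$ show that $|r-r_j|\lesssim T^{-1/2}$ on $I\times\supp\omega_j$. The function $Q_j=\omega_jQ$ solves
\[
(\D_\sigma+\kappa r_j\D_y+\D_y^3)Q_j=G_j:=-\kappa\omega_j(r-r_j)Q_y-\frac\kappa{2T}\omega_jQ^2+\kappa r_j\omega_j'Q+[\D_y^3,\omega_j]Q .
\]
We claim that
\begin{equation}\label{Gbounds}
\sum_j\|Q_j\|_*^2+\|G_j\|_*^2+T\|\langle D\rangle^{-2}G_j\|_*^2\lesssim1 .
\end{equation}
The first two terms are bounded directly by \eqref{Qbounds}. So is the third, once we write
\begin{align*}
\omega_j(r-r_j)Q_y&=\big(\omega_j(r-r_j)Q\big)_y-\omega_j'(r-r_j)Q-T^{-1}\omega_jQ^2,\\
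[\D_y^3,\omega_j]Q&=3(\omega_j'Q)_{yy}-3(\omega_j''Q)_y+\omega_j'''Q .
\end{align*}

Let $P_{\le N}$ and $P_{>N}$ be the projections to frequencies below and above $N=T^{1/8}$. We apply the first estimate in \eqref{strichartz} to $P_{\le N}Q_j$ on intervals of length $\tau\sim T^{1/4}$, and the second to $|D|^{-1/4}P_{>N}Q_j$ on intervals of length comparable to $1$. Using H\"older's inequality in time and summing the squares over the intervals, we get
\begin{align*}
T^{-1/2}\|P_{\le N}Q_j\|_{L^2(I,L^\infty)}&\lesssim\tau^{-1/6}\big(\|Q_j\|_*+\tau N^2\|\langle D\rangle^{-2}G_j\|_*\big),\\
T^{-1/2}\|P_{>N}Q_j\|_{L^2(I,L^\infty)}&\lesssim N^{-1/4}\big(\|Q_j\|_*+\|G_j\|_*\big).
\end{align*}
Here $\tau N^2\sim T^{1/2}$. Since $\|Q\|_{L^\infty(T^2J)}^2\le\sum_j\|Q_j\|_{L^\infty}^2$, \eqref{Gbounds} yields
\[
\frac1T\int_I\|Q\|_{L^\infty(T^2J)}^2\,d\sigma\lesssim T^{-1/16},
\]
and the lemma follows from the Cauchy-Schwarz inequality.
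\end{proof}

As $u_x-2/t=4p/t^2$, Lemmas~\ref{l:conformal} and~\ref{l:dispersive}, together with \eqref{Xbound} for bounded times, prove \eqref{spacetime}.

\subsection{Strong convergence}

Let $\omega\ge0$ be a smooth function supported in the interior of $J$, and let $p_h=\psi_h*p$ with $h$ small. By \eqref{peq},
\[
\D_tp_h+\frac4{t^2}(r\D_\eta p_h+e_h)+\frac{64}{t^6}\D_\eta^3p_h=0,\qquad e_h=\psi_h*(rp_\eta)-r\,\psi_h*p_\eta+\frac12\psi_h*p^2 .
\]
An integration by parts, as in Friedrichs' commutator lemma, gives
\[
e_h(\eta)=\int\psi_h'(\eta-\eta')\big(r(\eta')-r(\eta)\big)p(\eta')\,d\eta'-\frac12(\psi_h*p^2)(\eta),
\]
so that $\|e_h\|_{L^2(\supp\omega)}\lesssim\|p\|_{L^\infty(J)}\|p\|_{L^2(J)}$. Multiplying the equation by $\omega p_h$ and using \eqref{rbound}, we obtain uniformly in $h$
\[
\Big|\frac d{dt}\int\omega p_h^2\,d\eta\Big|\lesssim t^{-2}\big(1+\|p\|_{L^\infty(J)}\big)+t^{-6}\|p_\eta\|_{L^2(J)}^2=:\mu(t).
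\]
The last term is a constant multiple of $\|m\|_{L^2(J_t)}^2$, so $\mu$ is integrable by \eqref{spacetime}. For fixed $h$, $p_h(t)=\psi_h'*r(t)$ converges uniformly on $\supp\omega$ to $\psi_h*W'$. Integrating from $T$ to $\infty$ and then letting $h\to0$, we find
\[
\Big|\int\omega p(T)^2\,d\eta-\int\omega(W')^2\,d\eta\Big|\lesssim\int_T^\infty\mu(t)\,dt\to0\qquad\text{as }T\to\infty .
\]
Together with the weak convergence, this gives $\int\omega(p(T)-W')^2\,d\eta\to0$. Since $J$ and $\omega$ are arbitrary, $r(t)\to W$ in $H^1_{loc}(0,E)$, and Theorem~\ref{t:scat} is proved.

\begin{thebibliography}{99}

\bibitem{AA} A. Ai and O.-N. Avadanei, \emph{Well-posedness for the dispersive Hunter-Saxton equation}, arXiv:2105.01221 (2021).

\bibitem{B} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Internat. Math. Res. Notices (1998), no. 5, 253--283.

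\bibitem{DL} Q. Dong and M. Li, \emph{Global solutions and blow-up phenomena for the dispersive Hunter-Saxton equation on the line and the circle}, arXiv:2612.04808 (2026).

\bibitem{Fei} M. Fei, \emph{The integrability of dispersive Hunter-Saxton equation}, J. Partial Differ. Equ. \textbf{25} (2012), 330--334.

\bibitem{GLW} Y. Gao, H. Liu and T. K. Wong, \emph{Asymptotic behavior of conservative solutions to the Hunter-Saxton equation}, arXiv:2208.09868 (2022).

\bibitem{GV} J. Ginibre and G. Velo, \emph{On a class of nonlinear Schr\"odinger equations. II. Scattering theory, general case}, J. Funct. Anal. \textbf{32} (1979), 33--71.

\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, \emph{Long time solutions for a Burgers-Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3407--3412.

\bibitem{HS} J. K. Hunter and R. Saxton, \emph{Dynamics of director fields}, SIAM J. Appl. Math. \textbf{51} (1991), 1498--1521.

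\bibitem{HZ1} J. K. Hunter and Y. Zheng, \emph{On a nonlinear hyperbolic variational equation: I. Global existence of weak solutions}, Arch. Rational Mech. Anal. \textbf{129} (1995), 305--353.

\bibitem{HZ2} J. K. Hunter and Y. Zheng, \emph{On a nonlinear hyperbolic variational equation: II. The zero-viscosity and dispersion limits}, Arch. Rational Mech. Anal. \textbf{129} (1995), 355--383.

\bibitem{JXF} L. Ju, K. Xu and E. Fan, \emph{Long-time asymptotic behavior of the Hunter-Saxton equation}, arXiv:2307.16172 (2023).

\bibitem{K} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, in Studies in Applied Mathematics, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness of the initial value problem for the Korteweg-de Vries equation}, J. Amer. Math. Soc. \textbf{4} (1991), 323--347.

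\bibitem{L} P. D. Lax, \emph{Integrals of nonlinear equations of evolution and solitary waves}, Comm. Pure Appl. Math. \textbf{21} (1968), 467--490.

\bibitem{MM} Y. Martel and F. Merle, \emph{Asymptotic stability of solitons for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal. \textbf{157} (2001), 219--254.

\end{thebibliography}

\end{document}
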